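\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
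\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Mob}{Mob}

\title[The Harder--Narasimhan formula for singular curves]
{Singular curves, local Hall algebras and the Harder--Narasimhan formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Harder--Narasimhan count of semistable bundles is extended to torsion free sheaves of any rank and degree on an integral projective curve with arbitrary singularities. Point counts and Hodge--Deligne polynomials of the moduli spaces are expressed through special values of polynomials built from the normalization and the punctual Quot schemes of the singular points. These polynomials are computed for nodes and cusps. For coprime rank and degree, the Euler numbers are shown to be universal polynomials in rank one invariants whenever the rank is two or the singularities are double points. The proofs use an integration map with values in a noncommutative Hall algebra of the singularities.
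\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Semistable vector bundles on a smooth projective curve over a finite field were counted by Harder and Narasimhan \cite{HN} and by Desale and Ramanan \cite{DR}. The count has two ingredients. Siegel's formula expresses the mass of all bundles as a product of zeta values. The canonical filtration of an unstable bundle then gives a recursion for the mass of the semistable ones, which was solved by Zagier \cite{Zag} and by Laumon and Rapoport \cite{LR}. Stable bundles of non-coprime rank and degree were counted by Mozgovoy \cite{Moz}.

On a singular integral curve, a projective moduli space is obtained by admitting all torsion free sheaves \cite{New,Ses}. The problem solved in this paper is to find the Harder--Narasimhan formula for these spaces. In rank one they are compactified Jacobians, whose invariants are tied to Hilbert schemes of points \cite{Beau,PT,OS}. In higher rank, the computations known to us concern rank two and special curves. Wu \cite{Wu} found the Euler number for a rational nodal curve, and Mozgovoy \cite{MozT} treated the curves which occur in the study of O'Grady's tenfold. For an irreducible curve with one node, Dan and Kaur \cite{DK} computed the Hodge--Poincar\'e polynomial with fixed determinant. For the same curves Das \cite{Das} has recently studied the virtual Poincar\'e polynomial of Gieseker's compactification through the Harder--Narasimhan strata of torsion free sheaves, leaving higher rank for future work. Two smooth curves meeting at a point are considered, again in rank two, in \cite{BDS,HLY}.

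The obstacle to the classical method is that coherent sheaves on a singular curve have infinite homological dimension. The number $\dim\Hom(F,G)-\dim\Ext^1(F,G)$ depends on the stalks of $F$ and $G$ at the singular points, and the stalk of an extension depends on the extension class. Consequently the recursion does not close on numbers. A case by case analysis is not available either, since the classification of the stalks is wild for most singularities.

The solution proposed here is to use the stalks as coefficients. They span an associative algebra $\CH$, and the Hall algebra of the curve has an integration map with values in $\CH$, analogous to those of \cite{Rei,Joy,KS}. Counting sheaves framed by a map to the dualizing sheaf produces a zeta function with coefficients in $\CH$. The formulas of Siegel and Zagier then hold for every integral curve, provided that the zeta values are multiplied in the correct order. The resulting statements can be formulated without reference to $\CH$, as follows.

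\subsection{Quot series of the dualizing sheaf}\label{introquot}

Let $X$ be a geometrically integral projective curve of arithmetic genus $g$ over $k=\IF_q$, with function field $K$, dualizing sheaf $\omega$ and singular set $\Sigma$. Set $\deg F=\chi(F)-(1-g)\rk F$. The moduli space of slope semistable torsion free sheaves of rank $r$ and degree $d$ is denoted by $\CM(r,d)$, and its stable locus by $\CM^s(r,d)$.

Let $R\subset K$ be the semilocal ring of $X$ at $\Sigma$, with $R=K$ if $X$ is smooth, and let $F_R$ be the localization of a sheaf $F$. A {\it weight} is a real valued function $w(F)$ which depends only on the isomorphism class of $F_R$. The main examples are $w=1$ and the characteristic function of vector bundles.

For a subsheaf $F\subset\omega^{\oplus r}$ of rank $r$, let $F_i$ be its intersection with the sum of the first $i$ summands. Then $F_i/F_{i-1}$ is a subsheaf of $\omega$, whose colength over $k$ will be denoted by $\ell_i(F)$. Define
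\begin{equation}\label{eq:Pr}
P^w_r(t_1,\ldots,t_r)=\prod_{i=1}^r(1-t_i)(1-qt_i)\sum_{F\subset\omega^{\oplus r}}w(F)\prod_{i=1}^r\big(q^{i-r}t_i\big)^{\ell_i(F)}.
\end{equation}
For $w=1$ and $t_i=q^{r-i}t$ the sum is a Quot zeta function in the sense of Huang and Jiang \cite{HJ}. It differs from their flag series \cite{HJflag}, which counts chains of subsheaves.

The series \eqref{eq:Pr} is local. Indeed, $F$ is determined by its stalks, which can be chosen independently, and $\ell_i(F)$ is a sum of local terms. By Hermite normal form a smooth point $x$ contributes the factor $\prod_i(1-t_i^{\deg x})^{-1}$. Hence, if $w(F)=\prod_{x\in\Sigma}w_x(F_x)$, then
\begin{equation}\label{eq:euler}
P_r^w(t_1,\ldots,t_r)=\prod_{i=1}^r\widetilde P(t_i)\prod_{x\in\Sigma}P_{r,x}(t_1,\ldots,t_r).
\end{equation}
Here $\widetilde P$ is the numerator of the zeta function of the normalization $\widetilde X$. The factor $P_{r,x}$ is the sum in \eqref{eq:Pr} taken over submodules of $\omega_x^{\oplus r}$, multiplied by $\prod_i\prod_{\tilde x\mapsto x}(1-t_i^{\deg\tilde x})$. It depends only on $w_x$ and the completed local ring at $x$.

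\subsection{The counting formula}

Let $\br=(r_1,\ldots,r_m)$ be a sequence of positive integers with sum $r$, written $\br\models r$, and let $r_{\leq i}=r_1+\cdots+r_i$. Set
\[
\tau(\br)=(q^{-1},\ldots,q^{-r_1},\ q^{-1},\ldots,q^{-r_2},\ \ldots,\ q^{-1},\ldots,q^{-r_m}),
\]
\[
\beta_n=\frac{1}{q-1}\prod_{j=2}^n\frac{1}{(q^j-1)(q^{j-1}-1)},
\]
\begin{equation}\label{eq:c}
c(\br,d)=q^{\,g\sum_ir_i^2+(g-1)\sum_{i<j}r_ir_j}\prod_{i=1}^m\beta_{r_i}\prod_{i=1}^{m-1}\frac{q^{(r_i+r_{i+1})\{r_{\leq i}d/r\}}}{1-q^{r_i+r_{i+1}}},
\end{equation}
where $\{\cdot\}\in[0,1)$ is the fractional part. Let $c'(\br,d)$ be the same expression with fractional parts taken in $(0,1]$. Both are rational functions of $q$, because $\sum_{i<m}(r_i+r_{i+1})r_{\leq i}=r(r-r_m)$. For a slope $\mu\in\IQ$ let
\[
G_\mu(z)=1-\sum_{d/r=\mu}z^r\sum_{\br\models r}c'(\br,d)\,P_r^1(\tau(\br)).
\]

\begin{theo}\label{main}
Let $X$ be any geometrically integral projective curve over $\IF_q$.

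$(i)$ For every weight $w$, the series $P_r^w$ is a polynomial of degree at most $2g$ in each variable. For all $r\geq1$ and $d\in\IZ$,
\[
\sum_{F}\frac{w(F)}{|\Aut F|}=\sum_{\br\models r}c(\br,d)\,P^w_r(\tau(\br)),
\]
where $F$ runs over the isomorphism classes of semistable torsion free sheaves of rank $r$ and degree $d$. For $w=1$ and $\gcd(r,d)=1$ this number is $|\CM(r,d)(\IF_q)|/(q-1)$.

$(ii)$ For every $\mu\in\IQ$,
\[
\log G_\mu(z)=\sum_{n\geq1}\sum_{d/r=\mu}\frac{|\CM^s(r,d)(\IF_{q^n})|}{n(1-q^n)}\,z^{rn}.
\]
\end{theo}

Applied over all finite extensions of $k$, part $(ii)$ determines $|\CM^s(r,d)(\IF_q)|$ by M\"obius inversion. For smooth $X$, equation \eqref{eq:euler} reduces part $(i)$ to Zagier's formula.

Now let $X$ be an integral projective curve over $\IC$. Write $\sE(Y)\in\IZ[u,v]$ for the Hodge--Deligne polynomial of a variety $Y$, with signs chosen so that its value at $u=v=1$ is the Euler number. Attach a variable $y_x$ to each $x\in\Sigma$ and set
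\[
w_y(F)=\prod_{x\in\Sigma}y_x^{\,\nu_x(F)-\rk F},
\]
where $\nu_x(F)$ is the minimal number of generators of $F_x$. If $Y$ parameterizes sheaves, let $\sE(Y,w_y)$ be the sum of the polynomials $\sE$ of the level sets of $w_y$, each multiplied by the value of $w_y$. Define $P_r^{w_y}$, $P_r^1$ and $G_\mu$ as above, with $q=uv$ and with point counts of strata of Quot schemes replaced by Hodge--Deligne polynomials. Finally let $\Exp f=\exp\sum_{n\geq1}f(u^n,v^n,z^n)/n$, with inverse $\Log$.

\begin{coro}\label{hodge}
Let $X$ be any integral projective curve over $\IC$. If $\gcd(r,d)=1$, then
\begin{equation}\label{eq:hodge}
\sE(\CM(r,d),w_y)=(q-1)\sum_{\br\models r}c(\br,d)\,P_r^{w_y}(\tau(\br)).
\end{equation}
For every slope $\mu$,
\begin{align*}
\sum_{d/r=\mu}\sE(\CM^s(r,d))\,z^r&=(1-q)\Log G_\mu(z),\\
1+\sum_{d/r=\mu}\sE(\CM(r,d))\,z^r&=\Exp\big((1-q)\Log G_\mu(z)\big).
\end{align*}
\end{coro}

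\subsection{Nodes and cusps}

Suppose that $k=\IF_q$ and that all singular points are $k$-rational nodes or ordinary cusps. Let $\kappa_x$ be $2$ for a split node, $1$ for a cusp and $0$ for a nonsplit node. The stalk of a torsion free sheaf at $x$ is the sum of a free module and $b_x(F)=\nu_x(F)-\rk F$ copies of the normalization of $\CO_{X,x}$. Define an operator $T_x$ on functions $f:\IZ_{\geq0}\to\IR$ by
\[
(T_xf)(b)=q^{-b}\Big(f(b+1)-\kappa_xf(b)+(q^b-1)(q^b+1-\kappa_x)f(b-1)\Big),
\]
the last term being zero for $b=0$.

\begin{theo}\label{nodes}
For any weight of the form $w(F)=\prod_{x\in\Sigma}f_x(b_x(F))$,
\[
P_r^w(t_1,\ldots,t_r)=\prod_{i=1}^r\widetilde P(t_i)\,\prod_{x\in\Sigma}\Big(\prod_{i=1}^r(1+t_iT_x+qt_i^2)\,f_x\Big)(0).
\]
\end{theo}

Thus one takes the formula for a smooth curve and replaces, for each singular point, the sum of a pair of Frobenius eigenvalues by the operator $-T_x$. For instance, if $X$ has $\delta$ split nodes and $\gamma$ cusps, then $|\CM(2,1)(\IF_q)|$ equals
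\begin{equation}\label{eq:example}
\widetilde P(1)\,\frac{\widetilde P(q)\,q^{4\delta}(q^4+q^3+q^2+1)^\gamma-q^g\widetilde P(1)(q^2+q-1)^\delta(q^2+3q)^\gamma}{(q-1)(q^2-1)}.
\end{equation}
For a nodal or cuspidal cubic this is $q$ or $q+1$ respectively, the number of points of the curve itself.

\subsection{Euler numbers}

Let $X$ be a complex curve again, and let $\int w_y\,d\chi$ denote the weighted topological Euler number. The relevant rank one invariant is
\[
\nabla(t)=t^{-g}(1-t)^2\sum_{\ell\geq0}t^\ell\int_{\Quot^\ell(\omega)}w_y\,d\chi,
\]
where $w_y$ is evaluated on the subsheaf. Put $s(t)=(1-t)(1-qt)/t$. For indeterminates $n_0,\ldots,n_g$ define
\begin{equation}\label{eq:Phi}
\Phi_{r,d}(q;n)=(q-1)\sum_{\br\models r}c(\br,d)\prod_{i=1}^r\Big(\tau_i^g\sum_{h=0}^gn_h\,s(\tau_i)^h\Big),
\end{equation}
where $\tau(\br)=(\tau_1,\ldots,\tau_r)$. This is a homogeneous polynomial of degree $r$ over $\IQ(q)$.

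\begin{theo}\label{eulerthm}
Let $X$ be an integral projective curve over $\IC$.

$(i)$ The series $\nabla$ is a Laurent polynomial, with an expansion $n_0+n_1(1-t)^2+O((1-t)^3)$ at $t=1$. For odd $d$,
\[
\int_{\CM(2,d)}w_y\,d\chi=n_0n_1.
\]

$(ii)$ For $\gcd(r,d)=1$, the coefficients of $\Phi_{r,d}$ are regular at $q=1$. If all singular points of $X$ have multiplicity two, then $\nabla(t)=\sum_{h=0}^gn_h\,t^{-h}(1-t)^{2h}$ with $n_h\in\IZ[y_x:x\in\Sigma]$, and
\[
\int_{\CM(r,d)}w_y\,d\chi=\Phi_{r,d}(1;n_0,\ldots,n_g).
\]
\end{theo}

For example, $\Phi_{3,d}(1;n)=n_0(n_1^2+2n_0n_2)$. A rational curve with $\delta$ nodes has $n_h=\binom{\delta}{h}$ at $y_x=1$. Its moduli spaces therefore have Euler number $\delta$ in rank two, which is the case treated in \cite{Wu}, and $\delta(2\delta-1)$ in rank three.

For Gorenstein curves and $y_x=1$, the $n_h$ are, up to sign conventions, the numbers extracted from Hilbert schemes by Pandharipande and Thomas \cite[App. B]{PT}. The weight $w_y$ is that of Oblomkov and Shende \cite{OS}. By Maulik's theorem \cite{Mau}, for planar singularities $\nabla$ is determined by the geometric genus and the HOMFLY polynomials of the links. Theorem \ref{eulerthm} transfers this property to higher rank. The limit of Zagier's formula at $q=1$ also appears in the computation of $SU(r)$ Casson invariants of fibered knots \cite{Fro,BN}, where the $n_h$ are Conway coefficients. Those results are not used below.

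\subsection{Outlook}

Several questions are not settled here. The moduli spaces are singular, and Corollary \ref{hodge} gives their virtual invariants, not their individual Betti numbers. For general singularities Theorem \ref{main} reduces the count to finitely many strata of punctual Quot schemes, but these are evaluated only for nodes and cusps. The proof of Theorem \ref{eulerthm}$(ii)$ needs $\CH$ to be commutative, and no analogue is claimed for other singularities in rank $r\geq3$. Finally, reducible curves require a further argument, since the mass of all sheaves of given rank and degree is then infinite.

\section{The local Hall algebra}\label{hallsect}

In Sections \ref{hallsect}--\ref{nodesect} and in the appendix, the base field is $k=\IF_q$ and all dimensions are taken over $k$. Sheaves are coherent and torsion free unless they are said to have finite length. Sums over abstract sheaves run over isomorphism classes.

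\subsection{Review of torsion free sheaves}\label{review}

The following standard facts will be used.

{\bf 1}. The functor $F^D=\cHom(F,\omega)$ is an exact involution, and $\cExt^1(F,\omega)=0$ \cite[Thm. 3.3.10]{BH}. Serre duality gives $h^i(F^D)=h^{1-i}(F)$. In particular $\dim\Hom(F,\omega)=h^1(F)$ and $\deg F^D=(2g-2)\rk F-\deg F$.

{\bf 2}. The smooth locus of $X$ has points over $\IF_{q^n}$ for all large $n$. Hence $X$ carries a line bundle $\CO(1)$ of degree one. It is ample, and twisting by it does not change $F_R$.

{\bf 3}. A {\it lattice} is a finitely generated torsion free $R$-module. Every lattice is of the form $F_R$. The normalization $S$ of $R$ is a principal ideal domain, so a lattice of rank $r$ is isomorphic to a module between $\mathfrak cS^r$ and $S^r$, where $\mathfrak c$ is the conductor. Thus there are finitely many isomorphism classes in each rank.

{\bf 4}. Semistable sheaves of slope $\mu$ form an abelian category of finite length, whose simple objects are the stable sheaves. The Brauer group of a finite field is trivial. Galois descent therefore identifies the closed points of degree $f$ of $\CM^s(r,d)$ with the stable sheaves $G$ on $X$ of rank $fr$ and degree $fd$ such that $\End G=\IF_{q^f}$; compare \cite{Moz}. If $\gcd(r,d)=1$, every semistable sheaf of rank $r$ and degree $d$ is geometrically stable and has automorphism group $k^\times$. This applies in particular to all sheaves of rank one.

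\subsection{The integration map}

The {\it type} of a sheaf is the pair formed by its rank and degree. Define a bilinear form on types by
\[
\langle(r,d),(r',d')\rangle=rd'-r'd+(1-g)rr',
\]
and set $e(F,G)=\chi(\cHom(F,G))-\langle F,G\rangle$. This defect is additive for direct sums, and $e(\CO_X,G)=e(F,\omega)=0$.

\begin{lemm}\label{defect}
The integer $e(F,G)$ depends only on the isomorphism classes of $F_R$ and $G_R$.
\end{lemm}

{\it Proof.} An isomorphism $F_R\simeq F'_R$ realizes $F$ and $F'$ as subsheaves of one constant sheaf, with the same stalks on $\Sigma$. Comparing both with $F\cap F'$, one may assume that $F'\subset F$, with a quotient of dimension $n$ supported on the smooth locus. There all three sheaves $F,F',G$ are locally free. Hence $\cHom(F,G)\subset\cHom(F',G)$ has colength $n\rk G=\langle F',G\rangle-\langle F,G\rangle$, and $e(F,G)=e(F',G)$. The argument for the second variable is the same.

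\hfill$\Box$

Accordingly $e(M,N)$ is defined for lattices. Let $\CH=\bigoplus_r\CH_r$ be the real vector space with basis the isomorphism classes of lattices, graded by rank. Each $\CH_r$ is finite dimensional. The class of $F_R$ will be written $[F]$. Define
\begin{equation}\label{eq:star}
[N]\star[M]=q^{-e(M,N)}\sum_{\xi\in\Ext^1_R(M,N)}[L_\xi],
\end{equation}
where $0\to N\to L_\xi\to M\to0$ represents $\xi$. The sum is finite since $\Ext^1_R(M,N)$ has finite length.

The Hall algebra of $X$ consists of the finitely supported functions on isomorphism classes of sheaves, with the associative product
\[
(f_1*f_2)(F)=\sum_{G\subset F\ \mathrm{saturated}}f_1(G)f_2(F/G).
\]
For such a function let
\[
\sI(f)=\sum_F\frac{f(F)}{|\Aut F|}\,[F]\in\CH.
\]

\begin{prop}\label{integration}
The product $\star$ is associative. If $f_i$ is supported on sheaves of type $\alpha_i$ for $1\leq i\leq m$, then
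\begin{equation}\label{eq:integration}
\sI(f_1*\cdots*f_m)=q^{-\sum_{i<j}\langle\alpha_j,\alpha_i\rangle}\,\sI(f_1)\star\cdots\star\sI(f_m).
\end{equation}
The same identity holds for nonnegative functions with infinite support, provided that each $\sI(f_i)$ converges.
\end{prop}

{\it Proof.} Let $f_1,f_2$ be the characteristic functions of sheaves $G,F$. Riedtmann's formula \cite{Rie} says that the value of $f_1*f_2$ at a sheaf $E$ is
\[
\frac{|\Ext^1(F,G)_E|\,|\Aut E|}{|\Hom(F,G)|\,|\Aut F|\,|\Aut G|},
\]
where $\Ext^1(F,G)_E$ is the set of classes with middle term isomorphic to $E$. Therefore
\[
\sI(f_1*f_2)=\frac{1}{|\Hom(F,G)|\,|\Aut F|\,|\Aut G|}\sum_{\xi\in\Ext^1(F,G)}[E_\xi].
\]
The sheaf $\cExt^1(F,G)$ has finite length and is supported on $\Sigma$. Since $X$ is a curve, the local to global spectral sequence gives an exact sequence
\[
0\to H^1(\cHom(F,G))\to\Ext^1(F,G)\to\Ext^1_R(F_R,G_R)\to0,
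\]
in which the last map localizes an extension. Hence
\[
\frac{1}{|\Hom(F,G)|}\sum_\xi[E_\xi]=q^{-\chi(\cHom(F,G))+e(F,G)}\,[G]\star[F]=q^{-\langle F,G\rangle}\,[G]\star[F].
\]
This proves \eqref{eq:integration} for $m=2$.

Apply this case twice to each side of $(f_1*f_2)*f_3=f_1*(f_2*f_3)$. By bilinearity of $\langle\ ,\ \rangle$ the same power of $q$ appears on both sides. Every basis vector of $\CH$ is of the form $\sI(f)$ with $f$ supported on one sheaf, so $\star$ is associative. Induction gives \eqref{eq:integration} for all $m$. The last assertion follows by monotone convergence, since all structure constants are nonnegative.

\hfill$\Box$

\subsection{Duality and double points}

Let $D$ be the linear involution of $\CH$ given by $D[F]=[F^D]$. The second part of the next lemma is an instance of Gelfand's trick.

\begin{lemm}\label{commutative}
One has $D(a\star b)=Db\star Da$ for all $a,b\in\CH$. If all singular points of $X$ have multiplicity two, then $D$ is the identity and $\CH$ is commutative.
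\end{lemm}

{\it Proof.} One has $\cHom(F,G)\simeq\cHom(G^D,F^D)$ and $\langle F,G\rangle=\langle G^D,F^D\rangle$. Thus $e(M,N)=e(N^D,M^D)$. Dualizing extensions is a bijection from $\Ext^1_R(M,N)$ to $\Ext^1_R(N^D,M^D)$ which dualizes the middle term. This proves the first claim.

In the case of double points every ideal of $R$ has two generators. By a theorem of Bass \cite[Sect. 7]{Bass}, every ring between $R$ and $S$ is then Gorenstein, and every lattice is a direct sum of invertible modules over such rings. Such a ring $R'$ is semilocal, so its invertible modules are free. In particular its dualizing module $(R')^D$ is isomorphic to $R'$. Hence every lattice is self-dual, and $a\star b=D(a\star b)=b\star a$.

\hfill$\Box$

\begin{rema}
The order of the factors matters in general. Suppose $R$ is not Gorenstein at a maximal ideal $\fm$. Then $[\fm]\star[R]=[\fm\oplus R]$, while $\Ext^1_R(\fm,R)=\Ext^2_R(R/\fm,R)\neq0$. The middle term of a nonsplit extension is not isomorphic to the direct sum \cite{Miy}. Hence $[R]\star[\fm]\neq[\fm]\star[R]$.
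\end{rema}

\section{Framed sheaves and the mass formula}

This section computes the mass of all sheaves of a given type as an element of $\CH$, and deduces Theorem \ref{main}. The plan is that of Bifet, Ghione and Letizia \cite{BGL} for smooth curves: sheaves are framed by an embedding into a fixed sheaf, and the framing is removed by letting the colength grow. The fixed sheaf is taken to be $\omega^{\oplus r}$ because $\cExt^1(F,\omega)$ vanishes.

\subsection{The zeta function}

Define series with coefficients in $\CH_1$ by
\[
\sZ(t)=\sum_{0\neq I\subset\omega}[I]\,t^{\dim\omega/I},\qquad\sP(t)=(1-t)(1-qt)\sZ(t),\qquad\widehat\sP(t)=t^{-g}\sP(t).
\]
The next lemma is the usual Riemann--Roch argument with the local types recorded. Numerical versions for singular curves and orders are found in \cite{Gal,PT,Yun}.

\begin{lemm}\label{zeta}
The series $\sP$ is a polynomial of degree at most $2g$. Moreover $\widehat\sP(1)=\widehat\sP(q^{-1})$ and $\widehat\sP(t)=D\widehat\sP(q^{-1}t^{-1})$.
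\end{lemm}

{\it Proof.} A rank one sheaf $I$ with $\chi(I)<0$ embeds in $\omega$ with colength $g-1-\chi(I)$. After twisting, it follows that there are finitely many rank one sheaves of each degree. The sum $\sJ\in\CH_1$ of their classes does not depend on the degree.

Let $a_n$ and $p_n$ be the coefficients of $t^n$ in $\sZ$ and $\sP$. Every nonzero map $I\to\omega$ is injective, so for all $n\in\IZ$
\[
a_n=\sum_{\chi(I)=g-1-n}\frac{q^{h^1(I)}-1}{q-1}\,[I].
\]
Here $h^1(I)=h^1(I^D)+n+1-g$. Therefore
\begin{equation}\label{eq:RR}
a_n=q^{n+1-g}Da_{2g-2-n}+\frac{q^{n+1-g}-1}{q-1}\,\sJ.
\end{equation}
Substitute this in $p_n=a_n-(1+q)a_{n-1}+qa_{n-2}$. The terms in $\sJ$ cancel, leaving $p_n=q^{n-g}Dp_{2g-n}$. This is the functional equation, and it shows that $p_n=0$ for $n>2g$. For $n>2g-2$ the first term in \eqref{eq:RR} vanishes. Hence $\sZ(t)$ differs by a polynomial from
\[
\frac{\sJ}{q-1}\Big(\frac{q^{1-g}}{1-qt}-\frac1{1-t}\Big),
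\]
which gives $\sP(1)=\sJ=q^g\sP(q^{-1})$.

\hfill$\Box$

\subsection{Factorization of the Quot series}

For smooth curves the following identity goes back to Bifet \cite{Bif}.

\begin{prop}\label{quot}
For every $r\geq1$,
\[
\sum_{F\subset\omega^{\oplus r},\ \rk F=r}[F]\prod_{i=1}^r\big(q^{i-r}t_i\big)^{\ell_i(F)}=\sZ(t_1)\star\cdots\star\sZ(t_r).
\]
\end{prop}

{\it Proof.} Fix subsheaves $F'\subset\omega^{\oplus(r-1)}$ and $I\subset\omega$ of full rank, and let $\CT=\omega^{\oplus(r-1)}/F'$, a sheaf of finite length. Consider the subsheaves of $\omega^{\oplus r}$ which meet $\omega^{\oplus(r-1)}$ in $F'$ and project onto $I$ in the last summand. They correspond bijectively to maps $\varphi\in\Hom(I,\CT)$. The subsheaf $F_\varphi$ is the pull-back along $\varphi$ of the extension
\[
0\to F'\to\omega^{\oplus(r-1)}\to\CT\to0.
\]
Since $\cExt^1(I,\omega)=0$, there is an exact sequence
\[
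0\to\cHom(I,F')\to\cHom(I,\omega^{\oplus(r-1)})\to\cHom(I,\CT)\to\cExt^1(I,F')\to0,
\]
whose last two terms have finite length. Thus the linear map $\Hom(I,\CT)\to\Ext^1_R(I_R,F'_R)$, which sends $\varphi$ to the local class of $F_\varphi$, is surjective. Its kernel has dimension
\[
\chi\big(\cHom(I,\omega^{\oplus(r-1)})\big)-\chi\big(\cHom(I,F')\big)=\dim\CT-e(I,F').
\]
Comparison with \eqref{eq:star} yields
\[
\sum_\varphi[F_\varphi]=q^{\dim\CT}\,[F']\star[I].
\]
As $\dim\CT=\ell_1+\cdots+\ell_{r-1}$, the claim follows by induction on $r$.

\hfill$\Box$

A weight is the same thing as a linear form on $\CH$. Hence Proposition \ref{quot} gives
\begin{equation}\label{eq:Pw}
P_r^w(t_1,\ldots,t_r)=w\big(\sP(t_1)\star\cdots\star\sP(t_r)\big).
\end{equation}

\subsection{The mass formula}

\begin{prop}\label{mass}
The sum $\sum_F[F]/|\Aut F|$ over all sheaves of type $(r,d)$ converges. It is independent of $d$ and equals
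\[
\sB_r=q^{gr^2}\beta_r\;\sP(q^{-1})\star\sP(q^{-2})\star\cdots\star\sP(q^{-r}).
\]
\end{prop}

{\it Proof.} For $F$ of type $(r,d)$ let $h_j=-\chi(F(-j))=rj-d+r(g-1)$. An injection $F(-j)\to\omega^{\oplus r}$ has colength $n_j=h_j+r(g-1)$. Write the number of these injections as $q^{rh_j}\rho_j(F)$. The group $\Aut F$ acts freely on them, and the orbits are the subsheaves isomorphic to $F(-j)$. By Proposition \ref{quot} with $t_i=q^{r-i}t$,
\begin{equation}\label{eq:framed}
\sum_F\frac{\rho_j(F)}{|\Aut F|}\,[F]=q^{r^2(g-1)}\,q^{-rn_j}\,\mathrm{coeff}_{t^{n_j}}\big(\sZ(q^{r-1}t)\star\cdots\star\sZ(qt)\star\sZ(t)\big).
\end{equation}

Consider the right hand side as $j\to\infty$. By Lemma \ref{zeta} the product is a rational function. Its only possible pole in $|t|\leq q^{-r}$ is a simple one at $t=q^{-r}$, coming from the first factor. Hence the right hand side tends to
\[
q^{r^2(g-1)}\,\frac{\sP(q^{-1})}{1-q^{-1}}\star\sZ(q^{-2})\star\cdots\star\sZ(q^{-r})=\sB_r.
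\]

On the left hand side, $|\Hom(F(-j),\omega^{\oplus r})|=q^{rh_j+rh^0(F(-j))}$. If an injection exists, then $h^0(F(-j))\leq rg$. Therefore
\begin{equation}\label{eq:bound}
0\leq\rho_j(F)\leq q^{r^2g}
\end{equation}
for all $F$ and $j$. Next fix $F$ and a smooth closed point $x$. For large $j$ one has $h^0(F(-j))=0$, so $\rho_j(F)$ is the proportion of maps which are injective. For large $j$ the space $\Hom(F(-j),\omega)=H^0(F^D(j))$ also surjects onto the fiber of $F^D(j)$ at $x$. A map which is invertible at $x$ is injective, so
\[
\prod_{i=1}^r\big(1-q^{-i\deg x}\big)\leq\rho_j(F)\leq1.
\]
Since $\deg x$ can be arbitrarily large, $\rho_j(F)\to1$.

Fatou's lemma, applied to each coordinate of \eqref{eq:framed}, now shows that $\sum_F[F]/|\Aut F|$ converges. By \eqref{eq:bound} and dominated convergence, it equals $\sB_r$.

\hfill$\Box$

\subsection{Semistable and stable sheaves}

For a semistable sheaf $F$, let $\Mob(F)$ be the value at $(0,F)$ of the M\"obius function of the poset of its subobjects, taken in the category of semistable sheaves of the same slope. Propositions \ref{integration} and \ref{mass} imply the following, as shown in Appendix \ref{inversionsect}.

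\begin{prop}\label{inversion}
With $F$ running over the semistable sheaves of type $(r,d)$, and $\tau(\br)=(\tau_1,\ldots,\tau_r)$,
\begin{align}
\sum_F\frac{[F]}{|\Aut F|}&=\sum_{\br\models r}c(\br,d)\,\sP(\tau_1)\star\cdots\star\sP(\tau_r),\label{eq:invA}\\
-\sum_F\frac{\Mob(F)\,[F]}{|\Aut F|}&=\sum_{\br\models r}c'(\br,d)\,\sP(\tau_1)\star\cdots\star\sP(\tau_r).\label{eq:invB}
\end{align}
\end{prop}

{\it Proof of Theorem \ref{main}.} Polynomiality follows from \eqref{eq:Pw} and Lemma \ref{zeta}. The formula in $(i)$ is obtained by applying $w$ to \eqref{eq:invA}. The statement on the coprime case is fact {\bf 4} of Section \ref{review}.

The derivation of $(ii)$ follows the method of Mozgovoy and Reineke \cite{MR,Moz}. By \eqref{eq:invB},
\[
G_\mu(z)=\sum_F\frac{\Mob(F)}{|\Aut F|}\,z^{\rk F},
\]
summed over all semistable sheaves of slope $\mu$, including zero. The number $\Mob(F)$ vanishes unless $F$ is the sum of its simple subobjects \cite[Sect. 3.9]{Sta}. Suppose $F=\bigoplus_GG^{\oplus n_G}$ with the $G$ stable and distinct, and put $q_G=|\End G|$. Then the poset of subobjects is a product of posets of linear subspaces, and \cite[Sect. 3.10]{Sta} gives
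\[
\frac{\Mob(F)}{|\Aut F|}=\prod_G\frac{(-1)^{n_G}q_G^{n_G(n_G-1)/2}}{|GL(n_G,\IF_{q_G})|}=\prod_G\prod_{i=1}^{n_G}\frac1{1-q_G^i}.
\]
Euler's identity
\[
\sum_{n\geq0}\frac{z^n}{(1-Q)\cdots(1-Q^n)}=\exp\sum_{j\geq1}\frac{z^j}{j(1-Q^j)}
\]
now yields
\[
\log G_\mu(z)=\sum_{G\ \mathrm{stable}}\ \sum_{j\geq1}\frac{z^{j\rk G}}{j(1-q_G^j)}.
\]
By fact {\bf 4}, a closed point of degree $f$ of $\CM^s(r,d)$ contributes $fz^{rn}/(n(1-q^n))$ for each multiple $n=fj$ of $f$. The sum of $f$ over the closed points with $f\mid n$ is $|\CM^s(r,d)(\IF_{q^n})|$.

\hfill$\Box$

\section{Local factors of nodes and cusps}\label{nodesect}

\subsection{Reduction to genus one}

A rational node or ordinary cusp has the same completed local ring as the curve obtained from $\IP^1$ by contracting a suitable effective divisor of degree two to a point. By \eqref{eq:euler} it suffices to prove Theorem \ref{nodes} for this curve, which will be called $X$ in this section.

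Thus $g=1$, $\omega\simeq\CO_X$ and $R=k+\fm$, where $\fm=\pi S$ is an ideal of $S$. The algebra $A=S/\fm$ is $k\times k$, $k[\epsilon]/(\epsilon^2)$ or $\IF_{q^2}$. It has exactly $\kappa=2,1,0$ ideals of dimension one, respectively. The theorem of Bass used in Lemma \ref{commutative} shows that every lattice is isomorphic to
\[
N=R^{\oplus a}\oplus S^{\oplus b},\qquad a=\dim SN/N.
\]
Let $v_{r,b}\in\CH_r$ denote its class, where $r=a+b$.

The ideals of colength one in $\CO_X$ are those of the $q+1-\kappa$ smooth rational points and that of the singular point. The latter has local type $\fm\simeq S$. Together with Lemma \ref{zeta} this gives
\begin{equation}\label{eq:cubic}
\sP(t)=(1-\kappa t+qt^2)[R]+t\,[S].
\end{equation}

\subsection{Structure constants}

\begin{lemm}\label{pieri}
One has $v_{r,b}\star[R]=v_{r+1,b}$ and
\[
v_{r,b}\star[S]=q^{-b}\Big(v_{r+1,b+1}+\kappa(q^b-1)\,v_{r+1,b}+(q^b-1)(q^b+1-\kappa)\,v_{r+1,b-1}\Big).
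\]
\end{lemm}

{\it Proof.} The first identity holds because $\Ext^1_R(R,N)=0$ and $e(R,N)=0$.

Since $R\simeq\omega_R$, one has $\Ext^1_R(S,R)=0$ and $e(S,R)=0$. The direct image of $\CO_{\IP^1}$ is its own endomorphism sheaf, so $e(S,S)=1$. It follows that $e(S,N)=b$, and that the free summand of $N$ splits off from every extension of $S$ by $N$. It remains to find the middle terms of the extensions of $S$ by $S^b$.

Choose $\zeta\in S\setminus R$. The map $R^2\to S$, $(\alpha,\beta)\mapsto\alpha+\beta\zeta$, is surjective, with kernel $\{(z\zeta,-z):z\in\fm\}\simeq\fm$. Hence
\[
\Ext^1_R(S,S^b)=\pi^{-1}S^b/S^b\simeq A^b.
\]
Up to the sign of the class, the extension defined by $\eta\in\pi^{-1}S^b$ has middle term
\[
L=(S^b\oplus0)+R\,(0,1)+R\,(\eta,\zeta)\subset K^b\oplus K.
\]
Here $L\cap K^b=S^b$, the image of $L$ in $K$ is $S$, and $SL=(S^b+S\eta)\oplus S$. Thus $\dim SL/L=\dim A\bar\eta$, where $\bar\eta\in A^b$ is the class of $\pi\eta$. Therefore $L$ has exactly $b+1-\dim A\bar\eta$ summands isomorphic to $S$.

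The dimension of $A\bar\eta$ is zero only for $\bar\eta=0$. It is one exactly when the annihilator of $\bar\eta$ is one of the $\kappa$ ideals of dimension one. Each such ideal is the annihilator of $q^b-1$ vectors. The remaining $q^{2b}-1-\kappa(q^b-1)$ vectors give dimension two.

\hfill$\Box$

{\it Proof of Theorem \ref{nodes}.} Regard a function $f(b)$ as the linear form $v_{r,b}\mapsto f(b)$ on $\CH$. Lemma \ref{pieri} says that $f(a\star[R])=f(a)$ and $f(a\star[S])=((T_x+\kappa)f)(a)$ for $a\in\CH$. By \eqref{eq:cubic},
\[
f(a\star\sP(t))=\big((1+tT_x+qt^2)f\big)(a).
\]
Applying this $r$ times to \eqref{eq:Pw} leads to the unit $v_{0,0}$ and proves the formula.

\hfill$\Box$

In rank two and odd degree, \eqref{eq:c} gives, for any curve and weight,
\begin{equation}\label{eq:ranktwo}
(q-1)\sum_{\br\models2}c(\br,d)P_2^w(\tau(\br))=\frac{q^{4g}P_2^w(q^{-1},q^{-2})-q^{3g}P_2^w(q^{-1},q^{-1})}{(q-1)(q^2-1)}.
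\end{equation}
For $f=1$ one finds $(T_xf)(0)=1-\kappa_x$ and $(T_x^2f)(0)=(1-\kappa_x)^2+q-1$. Substituting these values and using the functional equation of $\widetilde P$ yields \eqref{eq:example}.

\section{Complex curves}

In this section $X$ is an integral projective curve over $\IC$.

\subsection{Hodge--Deligne polynomials}\label{transfer}

The passage from finite fields rests on a theorem of Katz \cite[Thm. 6.1.2]{Katz}. Consider an integral linear combination of separated schemes of finite type over a finitely generated subring $\Lambda\subset\IC$. Suppose that the corresponding combination of point counts vanishes for every homomorphism from $\Lambda$ to a finite field. Then the same combination of the Hodge--Deligne polynomials of the complex fibers vanishes.

{\it Proof of Corollary \ref{hodge}.} Choose a flat projective model of $X$ over such a ring $\Lambda$. After enlarging $\Lambda$, the fibers are geometrically integral, and their singular points are given by disjoint sections along which the multiplicities are constant. The relative dualizing sheaf and its Quot schemes commute with base change. The spaces $\CM^s(r,d)$ exist over $\Lambda$ \cite{Lan}, and their geometric points are the stable sheaves on the geometric fibers. The functions $\ell_i$ and $\nu_x$ are constructible on the schemes in question.

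Take the coefficient of a monomial in the $y_x$ in Theorem \ref{main}$(i)$ and clear denominators. Since $q$ is the point count of the affine line, the result is a relation to which Katz's theorem applies. The same holds for the vanishing of the coefficients of $P_r^{w_y}$ in degrees above $2g$. This proves \eqref{eq:hodge}.

For a quasi-projective $Y$ over $\IF_q$, the number $|Y(\IF_{q^n})|$ is a universal integer polynomial in the numbers $|\Sym^jY(\IF_q)|$. For complex $Y$ the same polynomial expresses $\sE(Y)(u^n,v^n)$ through the $\sE(\Sym^jY)$, because $\sum_j\sE(\Sym^jY)z^j=\Exp(\sE(Y)z)$ \cite{Cheah}. Hence Theorem \ref{main}$(ii)$ transfers as well, and gives the formula for $\CM^s(r,d)$.

Finally, direct sum defines a bijective morphism onto $\CM(r,d)$ from the disjoint union of those products $\prod_{r'}\Sym^{j_{r'}}\CM^s(r',r'\mu)$ for which $\sum r'j_{r'}=r$. A bijective morphism preserves $\sE$, which gives the last formula.

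\hfill$\Box$

Let $\Gamma=\IZ[u^{\pm1},v^{\pm1}][y_x:x\in\Sigma]$ and
\[
\widehat P_r=(t_1\cdots t_r)^{-g}P_r^{w_y}\in\Gamma[t_1^{\pm1},\ldots,t_r^{\pm1}].
\]
Over finite fields, the following two properties are consequences of \eqref{eq:Pw} and Lemmas \ref{commutative} and \ref{zeta}. They are linear relations between coefficients, so Katz's theorem gives them over $\IC$.
\begin{itemize}
\item[(P.1)] The exponents of each $t_i$ in $\widehat P_r$ lie in $[-g,g]$, and the specializations $t_i=1$ and $t_i=q^{-1}$ agree.
\item[(P.2)] If all singular points are double points, then $\widehat P_r$ is symmetric, and is invariant under each substitution $t_i\mapsto q^{-1}t_i^{-1}$.
\end{itemize}

\subsection{Specialization to Euler numbers}

\begin{lemm}\label{localization}
At $u=v=1$ one has $\widehat P_r(t_1,\ldots,t_r)=\nabla(t_1)\cdots\nabla(t_r)$.
\end{lemm}

{\it Proof.} The torus $(\IC^\times)^r$ acts on the Quot schemes of $\omega^{\oplus r}$, preserving $w_y$ and every $\ell_i$. The Euler number of each level set equals that of its fixed locus. The fixed subsheaves are the sums $I_1\oplus\cdots\oplus I_r$ with $I_i\subset\omega$, and $w_y$ is multiplicative for direct sums.

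\hfill$\Box$

{\it Proof of Theorem \ref{eulerthm}.} $(i)$ The polynomial $(1-t)(1-qt)$ has distinct roots in the domain $\Gamma$ and an invertible leading coefficient. By (P.1), $\widehat P_1(t)-\widehat P_1(1)$ is therefore divisible by $s(t)$ in $\Gamma[t^{\pm1}]$. At $u=v=1$ the function $s(t)$ becomes $(1-t)^2/t$, which gives the stated expansion of $\nabla$. In the same way
\[
\widehat P_2(t_1,t_2)=\widehat P_2(t_1,q^{-1})+s(t_2)V(t_1,t_2)
\]
with $V\in\Gamma[t_1^{\pm1},t_2^{\pm1}]$. Since $s(q^{-2})=(q-1)(q^2-1)/q$, equations \eqref{eq:hodge} and \eqref{eq:ranktwo} give
\[
\sE(\CM(2,d),w_y)=q^{g-1}V(q^{-1},q^{-2}).
\]
By Lemma \ref{localization}, $V$ specializes to $\nabla(t_1)(\nabla(t_2)-n_0)\,t_2/(1-t_2)^2$. Its value at $(1,1)$ is $n_0n_1$.

$(ii)$ A Laurent polynomial invariant under $t\mapsto q^{-1}t^{-1}$ is a polynomial in $s(t)=t^{-1}-(1+q)+qt$ over the same coefficient ring, by induction on the order of its pole at zero. Hence (P.1) and (P.2) give
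\[
\widehat P_r=\sum_{0\leq h_1,\ldots,h_r\leq g}N_{h_1,\ldots,h_r}\,s(t_1)^{h_1}\cdots s(t_r)^{h_r},
\]
where $N_{h_1,\ldots,h_r}\in\Gamma$ depends only on the multiset $\bh=\{h_1,\ldots,h_r\}$. The case $r=1$ gives the expansion of $\nabla$. By Lemma \ref{localization}, $N_\bh$ specializes to $n_{h_1}\cdots n_{h_r}$ at $u=v=1$.

Let $\phi_\bh(q)$ be the coefficient of the monomial $n_{h_1}\cdots n_{h_r}$ in \eqref{eq:Phi}. By the symmetry just noted, \eqref{eq:hodge} becomes
\begin{equation}\label{eq:universal}
\sE(\CM(r,d),w_y)=\sum_\bh\phi_\bh(q)\,N_\bh.
\end{equation}
It suffices to show that the $\phi_\bh$ are regular at $q=1$, since one can then set $u=v=1$ in \eqref{eq:universal}.

Suppose that the largest order of a pole is $j>0$. Then $\Psi=\big((q-1)^j\Phi_{r,d}\big)|_{q=1}$ is a nonzero homogeneous polynomial in $n_0,\ldots,n_g$. It depends only on $r,d,g$, so it can be tested on any curve of genus $g$ with double points. Take a rational curve with $g$ nodes. Theorem \ref{nodes} in rank one, transferred as in Section \ref{transfer}, gives $P_1^{w_y}(t)=\prod_x(1+(y_x-2)t+qt^2)$. Hence
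\[
\nabla(t)=\prod_{x\in\Sigma}\Big(y_x+\frac{(1-t)^2}{t}\Big).
\]
For this curve $n_g=1$, and $n_0,\ldots,n_{g-1}$ are the elementary symmetric functions of the $y_x$. They are algebraically independent. Multiplying \eqref{eq:universal} by $(q-1)^j$ and setting $u=v=1$ gives $\Psi(n_0,\ldots,n_{g-1},1)=0$. Since $\Psi$ is homogeneous, it vanishes identically, a contradiction.

\hfill$\Box$

\subsection{Rank three}

Put $\sigma_j=s(q^{-j})=q^{1-j}(q^j-1)(q^{j-1}-1)$, $U_j=\sum_{h\geq1}n_h\sigma_j^{h-1}$ and $z_j=n_0/\sigma_j+U_j$. For $d$ prime to $3$, the compositions $(3)$, then $(1,2)$ and $(2,1)$ together, and finally $(1,1,1)$ contribute the three terms of
\begin{align*}
\Phi_{3,d}(q;n)&=q^{3(g-1)}n_0\Big(z_2z_3-n_0z_2\Big(\frac1{\sigma_2}+\frac1{\sigma_3}\Big)+\frac{n_0^2}{\sigma_2^2}\Big)\\
&=q^{3(g-1)}n_0\Big(U_2U_3+n_0\frac{U_3-U_2}{\sigma_2}\Big).
\end{align*}
As $q\to1$ one has $\sigma_j\to0$ and $\sigma_3/\sigma_2\to3$. The limit is $n_0(n_1^2+2n_0n_2)$, as stated in the introduction.

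\appendix
\section{The inversion formula}\label{inversionsect}

This appendix proves Proposition \ref{inversion}. The alternating sum over filtrations is the known solution of the Harder--Narasimhan recursion \cite{Zag,LR,Rei}. The argument is written out in order to check convergence and to show that factors in $\CH$ are never interchanged.

Fix $(r,d)$, and set $\theta(G)=\deg G-(d/r)\rk G$. For a sheaf $F$ of type $(r,d)$, let $\Pi(F)$ be the poset of saturated subsheaves $0\neq G\neq F$ with $\theta(G)>0$. Define $\Pi'(F)$ in the same way with $\theta(G)\geq0$.

\subsection{Summing over degrees}

For $\br=(r_1,\ldots,r_m)\models r$, let $C_\br(F)$ be the number of chains $F_1\subset\cdots\subset F_{m-1}$ in $\Pi(F)$ with $\rk F_i=r_{\leq i}$. Let $C'_\br(F)$ be the corresponding number for $\Pi'(F)$.

\begin{lemm}\label{chains}
Summing over all sheaves of type $(r,d)$, one has a convergent series
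\[
\sum_F\frac{C_\br(F)}{|\Aut F|}\,[F]=(-1)^{m-1}c(\br,d)\,\sP(\tau_1)\star\cdots\star\sP(\tau_r).
\]
The same holds with $C'_\br$ and $c'$. In particular $\Pi(F)$ and $\Pi'(F)$ are finite.
\end{lemm}

{\it Proof.} Set $F_0=0$ and $F_m=F$. Fix the degrees $d_i$ of the quotients $F_i/F_{i-1}$, and let $\theta_i=\theta(F_i)$. Summation by parts gives
\[
\sum_{i<j}(r_jd_i-r_id_j)=\sum_{i=1}^{m-1}(r_i+r_{i+1})\theta_i.
\]
By Propositions \ref{integration} and \ref{mass}, the chains with these degrees contribute
\[
q^{(g-1)\sum_{i<j}r_ir_j}\prod_{i=1}^{m-1}q^{-(r_i+r_{i+1})\theta_i}\;\sB_{r_1}\star\cdots\star\sB_{r_m}.
\]
The $\theta_i$ range independently over the positive elements of $\IZ-r_{\leq i}d/r$. For $a>0$ and real $\lambda$,
\[
\sum_{\theta\in\IZ-\lambda,\ \theta>0}q^{-a\theta}=\frac{q^{a\{\lambda\}}}{q^a-1}.
\]
The sum over $\theta\geq0$ is the same expression with $\{\lambda\}$ taken in $(0,1]$. Inserting the value of $\sB_{r_i}$ gives both formulas. Convergence for $m=2$ implies finiteness of the posets.

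\hfill$\Box$

\subsection{Cancellation of unstable sheaves}

For a finite poset $\Pi$, let $\varepsilon(\Pi)$ be the sum of $(-1)^{|C|}$ over all chains $C$ in $\Pi$, including the empty one. It vanishes if the order complex of $\Pi$ is contractible.

\begin{lemm}\label{cancel}
If $F$ is semistable, then $\varepsilon(\Pi(F))=1$ and $\varepsilon(\Pi'(F))=-\Mob(F)$. Otherwise both numbers are zero.
\end{lemm}

{\it Proof.} If $F$ is semistable, then $\Pi(F)$ is empty, and $\Pi'(F)$ is the poset of its proper nonzero subobjects. The second equality is Philip Hall's theorem \cite[Sect. 3.8]{Sta}.

Suppose that $F$ is not semistable. Saturation does not decrease $\theta$, and $\theta(F)=0$. Hence the maximum of $\theta$ over all subsheaves of $F$ is positive and is attained on $\Pi(F)$. Choose a maximizer $G_0\in\Pi(F)$ of the largest possible rank. For $G\in\Pi'(F)$,
\[
\theta(G\cap G_0)=\theta(G)+\theta(G_0)-\theta(G+G_0)\geq\theta(G).
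\]
The intersection $G\cap G_0$ is saturated. It is nonzero, since otherwise the saturation of $G+G_0$ would be a maximizer of larger rank. Thus $G\mapsto G\cap G_0$ is an order preserving map of each of $\Pi(F)$, $\Pi'(F)$ to itself, and $G\supset G\cap G_0\subset G_0$. By Quillen's criterion \cite[Sect. 1.5]{Qui}, both order complexes are contractible.

\hfill$\Box$

{\it Proof of Proposition \ref{inversion}.} One has $\varepsilon(\Pi(F))=\sum_{\br\models r}(-1)^{m-1}C_\br(F)$, and likewise for $\Pi'(F)$. Multiply the identities of Lemma \ref{chains} by $(-1)^{m-1}$, add them over the finitely many $\br$, and apply Lemma \ref{cancel}.

\hfill$\Box$

\end{document}
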